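\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Subcubic lists with short programs in short time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for any standard Turing machine, a polynomial-time algorithm can produce on input $x$ a list of $O(|x|^{3-\gamma})$ strings, one of which is a program for $x$ of minimal length up to an additive constant. Here $\gamma>0$ is a small absolute constant. The earlier bounds are $O(|x|^{6+\eps})$, due to Zimand, and $\widetilde O(|x|^3)$, which follows from expanders reported by Bauwens and Zimand. The main new tool is a family of permutations, indexed by seeds of logarithmic length, that move almost all the information in a string to its beginning. It is built like a sorting network, with sum-product condensers in the role of comparators.
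\end{abstract}

\section{Introduction}

No algorithm can find a shortest program for a given string. Nevertheless, Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} discovered that one can compute a short list of candidates in which an almost shortest program is certain to appear. This paper is about how short the list can be if it has to be computed in polynomial time.

We recall the definitions. Let $C_U(x)$ be the minimal length of a string $p$ with $U(p)=x$. Such a $p$ is a \emph{$c$-short program} for $x$ if $|p|\le C_U(x)+c$. A machine $U$ is \emph{standard} if the programs of any other machine can be translated into equivalent $U$-programs in polynomial time, with a constant increase in length. A \emph{list-approximator} for $c$-short programs maps each $x$ to a list containing a $c$-short program for $x$.

Let $n=|x|$. With no time bound, the optimal list size for $O(1)$-short programs is $\Theta(n^2)$~\cite{bmvz}. In polynomial time, the same paper obtains lists of size $\poly(n)$ for $O(\log n)$-short programs. Teutsch~\cite{teutsch} reduced the overhead to $O(1)$, and Zimand~\cite{zimand} achieved this overhead with list size $O(n^{6+\eps})$. More recently, Bauwens and Zimand~\cite{bz} reported an explicit graph, constructed in a companion paper, with $2^n$ left nodes, $(1+\eps)K$ right nodes and left degree $\widetilde O(n^2)$, in which no set of at most $K$ left nodes shrinks. The reduction in Section~\ref{s:matching} turns such graphs into lists of size $\widetilde O(n^3)$. This is the best bound that we know of. (Probabilistic algorithms can produce lists of size $n$ in polynomial time, but with overhead $O(\log^2 n)$ and a chance of error~\cite{bz14}.)

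Our main result brings the exponent below $3$.

\begin{theorem}\label{t:main}
There is a constant $\gamma>0$ such that every standard machine has a polynomial-time list-approximator for $O(1)$-short programs whose list for $x$ has $O(|x|^{3-\gamma})$ elements.
\end{theorem}

The constant $\gamma$ is very small, and we have not tried to estimate it. Whether the quadratic lower bound can be attained in polynomial time remains open.

The theorem comes from better expanders. A bipartite graph is a \emph{$(K,K')$-expander} if any $K$ left nodes have at least $K'$ neighbors. It is \emph{explicit} if the neighbors of a left node can be listed in time polynomial in its length, given the parameters of the graph.

\begin{theorem}\label{t:expander}
There is a constant $\gamma>0$ such that for all $k\le n$ there is an explicit $(2^k,2^k)$-expander with left side $\zo^n$, right side $\zo^{k+2}$ and left degree $O(n^{2-\gamma})$.
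\end{theorem}

The new ingredient in the construction is the next theorem. We write $C(u\mid v)$ for conditional Kolmogorov complexity and $u_{\le t}$ for the first $t$ bits of $u$. This prefix is empty if $t\le0$ and is all of $u$ if $t\ge|u|$.

\begin{theorem}\label{t:sort}
For every $\eps\in(0,1)$, all sufficiently large $w$ and all $k\le w$, there are permutations $\pi_y$ of $\zo^w$, computable in polynomial time from $w$, $k$ and a seed $y$ of length $O(\log w)$, with the following property. If $u\in\zo^w$ and $v$ satisfy $|C(u\mid v)-k|\le w^{\eps/2}$, then
\[
\Pr_y\bigl[\,C(u\mid \pi_y(u)_{\le k},v)\le w^{\eps}\,\bigr]\ \ge\ w^{-\eps}.
\]
\end{theorem}

For comparison, with seeds of logarithmic length the lossless condensers of Guruswami, Umans and Vadhan~\cite{guv} output a constant fraction more bits than the entropy, and the extractors of Dvir, Kopparty, Saraf and Sudan~\cite{dkss} lose a $1/\mathrm{polylog}$ fraction of the entropy. Theorem~\ref{t:sort} is off by only $w^\eps$ bits. It is guaranteed to work for just a $w^{-\eps}$ fraction of the seeds, so it does not give an extractor, but this fraction suffices for lists.

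\smallskip
\textbf{Technical overview.}
The list is assembled from one expander for each $k\le n$. So we have to hash an unknown set of $2^k$ strings almost injectively to about $k$ bits, using few hash functions. The approach of Saks, Srinivasan and Zhou~\cite{ssz} and Ta-Shma~\cite{tashma} (see also~\cite{tuz}) leads to about $n^2$ functions. One guesses the position where the last few bits of information in $x$ begin, which gives $n$ possibilities. One then hashes the suffix that starts there, which takes about $n$ seeds. From the result one extracts, as in~\cite{nz}, a long random seed with which the prefix can be hashed optimally.

We guess the position only up to a window of $g=n^{\Omega(1)}$ bits, and so save a factor $g$. The window may now hold a lot of information, and it must be compressed as well. We compress it with \emph{the same seed} that hashes the suffix. This is possible if the compression needs only $O(\log g)$ random bits and succeeds with probability much larger than $1/g$, which is what Theorem~\ref{t:sort} provides.

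To prove Theorem~\ref{t:sort}, we think of each bit of $u$ as being either new or predictable from the earlier bits, and we sort the new bits to the front. The plan is modeled on the sorting network of Ajtai, Koml\'os and Szemer\'edi~\cite{aks} and on selection networks~\cite{pippenger}. We sort a segment around position $k$ approximately, and we gradually shrink this segment. Information left behind on the right, and redundancy left behind on the left, are carried back to it through segments of geometrically growing lengths. All segments in one round share a seed of constant length, and there are $O(\log w)$ rounds. The operations on segments are made from known pieces: the condenser of Barak, Kindler, Shaltiel, Sudakov and Wigderson~\cite{bkssw}, analyzed through incidence bounds as in Zuckerman~\cite{zuckerman}, and the expander step of Goldreich and Wigderson~\cite{gw} (see also~\cite{crvw}).

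\smallskip
\textbf{Paper organization.}
Section~\ref{s:matching} derives Theorem~\ref{t:main} from Theorem~\ref{t:expander} by way of on-line matching. Theorem~\ref{t:sort} is proved in Section~\ref{s:sort}, and Theorem~\ref{t:expander} in Section~\ref{s:ub}.

\section{List-approximators, on-line matching and expanders}\label{s:matching}

\begin{definition}[\cite{bmvz}]
Consider a bipartite graph whose nodes are binary strings. Requests $(x,k)$ arrive one at a time, where $x$ is a left node, and for each $k$ there are at most $2^k$ of them. The graph has \emph{on-line matching with overhead $c$} if each request can be answered, immediately and irrevocably, by a neighbor of $x$ of length at most $k+c$, so that different left nodes never receive the same right node.
\end{definition}

\begin{theorem}[{\cite[Section 2]{bmvz}}]\label{t:bmvz}
Suppose that an explicit graph with left side $\zo^*$ has on-line matching with constant overhead, by a computable strategy. Then every standard machine has a polynomial-time list-approximator for $O(1)$-short programs, in which the size of the list for $x$ is the degree of $x$.
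\end{theorem}

Thus Theorem~\ref{t:main} follows, with a slightly smaller $\gamma$, from the next statement. The matching strategy in its proof is the one from~\cite{bmvz}, which builds on~\cite{mrs}.

\begin{theorem}[Combinatorial version of Theorem~\ref{t:main}]
Let $\gamma$ be as in Theorem~\ref{t:expander}. There is an explicit graph with left side $\zo^*$ and left degree $O(|x|^{3-\gamma}\log^2|x|)$ that has on-line matching with constant overhead, by a computable strategy.
\end{theorem}

\begin{proof}
Let $G_{n,k}$ be the graphs of Theorem~\ref{t:expander}. We first define a graph $H_k$ with left side $\zo^{\ge k}$ and right side $\zo^{k+4}$. For a left node $x$, let $i\ge1$ be minimal with $2^i>|x|$, and let $d=\lceil\log(2i^2)\rceil$. If $d>k$, join $x$ to all right nodes. Otherwise pad $x$ with $10\dots0$ to length $2^i$, take its neighbors in $G_{2^i,k-d}$, and append to them all strings of length $d+2$. The degree of $x$ is $O(|x|^{2-\gamma}\log^2|x|)$. Since $\sum_i1/(2i^2)<1$, among any $2^k$ left nodes at least $2^{k-d}$ share some value of $i$. Hence $H_k$ is a $(2^k,2^{k+2})$-expander.

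In the final graph, $x$ is joined to $1x$ and to the strings $0p$, where $p$ is a neighbor of $x$ in some $H_k$ with $k\le|x|$. A request $(x,k)$ with $k>|x|$ is answered by $1x$. Otherwise $x$ is offered to $H_k,H_{k-1},\dots,H_0$ until one of them accepts it. The graph $H_j$ answers with the node that it has already given to $x$, if there is one, and otherwise with the first free neighbor of $x$. If there is no free neighbor, it rejects $x$.

We claim that at any moment $H_j$ has rejected fewer than $2^j$ different strings. Only finitely many requests have been made, so we may use downward induction on $j$. At most $2^j+2^{j+1}$ different strings have been offered to $H_j$, so fewer than $2^{j+2}$ of its right nodes are taken. But $2^j$ rejected strings would have at least $2^{j+2}$ neighbors, all of them taken. This proves the claim. In particular $H_0$ rejects nothing, and every request is answered.
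\end{proof}

\section{Sorting the information in a string}\label{s:sort}

In this section we prove Theorem~\ref{t:sort}. We use two standard facts about strings of length $O(w)$ without further comment. The first is symmetry of information:
\[
C(u,u'\mid v)=C(u\mid v)+C(u'\mid u,v)\pm O(\log w).
\]
The second is that if a set of size $N$ can be enumerated given $v$ and $O(\log w)$ further bits, then its elements have complexity at most $\log N+O(\log w)$ given $v$. Lengths, positions and seeds all fit into the $O(\log w)$ terms. Error terms may depend on the constant parameters of a statement, but never on $u$ or $v$. All statements are for sufficiently large $w$.

A \emph{constant-seed family} consists, for each $w$, of polynomial-time computable functions $f_y$ on $\zo^w$ with a common output length, where the length of the seed $y$ does not depend on $w$. Expectations are over a uniformly random seed.

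\subsection{Condensers with constant seeds}

\begin{theorem}[Vinh~\cite{vinh}, Jones~\cite{jones}]\label{t:inc}
Let $q=2^p$ with $p$ prime, and let $I$ be the number of incidences between a set $P$ of points and a set $\Lambda$ of lines in $\F_q^2$.
\begin{enumerate}
\item[(a)] $I\le|P||\Lambda|/q+\sqrt{q|P||\Lambda|}$.
\item[(b)] If $|P|,|\Lambda|\le M\le q^{1.3}$ and the first coordinates of the points in $P$ take at most $\sqrt q$ values, then $I=O(M^{3/2-\alpha})$, where $\alpha=1/12838$.
\end{enumerate}
\end{theorem}

Jones states (b) for $|P|=|\Lambda|=M$, with $P$ a ``strong antifield''. To obtain our form, enlarge both sets to size $M$, keeping $P$ inside $\lfloor\sqrt q\rfloor$ vertical lines. The only subfields of $\F_q$ are $\F_2$ and $\F_q$, so his condition holds as soon as $M$ exceeds an absolute constant.

The functions in the next lemma are those of~\cite{bkssw}. We need a bound on their average that holds at all levels of complexity.

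\begin{lemma}\label{l:step}
Let $\eta=\alpha/36$. There is a family of four polynomial-time functions $f_y\colon\zo^w\to\zo^p$, where $w/3\le p=(1+o(1))w/3$, such that for $h=C(u\mid v)$,
\[
\E\,C(f_y(u)\mid v)\ \ge\ h/3+\eta\min\{h,3p-h\}-O(\log w).
\]
\end{lemma}

\begin{proof}
Let $p$ be the least prime with $3(p-1)\ge w$, and let $q=2^p$. The field $\F_q$ can be constructed in polynomial time~\cite{shoup}. Pad $u$ to $3(p-1)$ bits, cut it into three equal parts and prefix each part with $1$. This gives nonzero elements $a,b,c\in\F_q$. The four outputs are $a$, $b$, $c$ and $ab+c$.

Let $h_1,\dots,h_4$ be their complexities given $v$, with sum $\Sigma$ and maximum $H$. Any three outputs determine $u$, so
\begin{equation}\label{e:three}
\Sigma\ge h+H-O(\log w).
\end{equation}
Let $A_i$ be the set of field elements of complexity at most $h_i$ given $v$. Then $|A_i|<2^{h_i+1}$. Consider the points $A_1\times A_4$ and the lines $t\mapsto b't+c'$ with $(b',c')\in A_2\times A_3$. Their incidences can be enumerated, and one of them determines $u$. Hence $h\le\log I+O(\log w)$.

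Suppose that $h\le(3/2+\alpha)p$. We claim that $H\ge h/(3-\alpha)-O(\log w)$. If $H<h/(3-\alpha)$, then $(1-\alpha)H\le p/2$. So $A_1$ splits into $O(2^{\alpha H})$ parts of size at most $\sqrt q$. Theorem~\ref{t:inc}(b), applied to each part with $M=2^{2H+2}$, gives $I=O(2^{(3-\alpha)H})$. The claim follows, and by~\eqref{e:three} we get $\Sigma\ge(4/3+\alpha/9)h-O(\log w)$.

Suppose now that $h>(3/2+\alpha)p$. Theorem~\ref{t:inc}(a) gives $h\le\max\{\Sigma-p,(\Sigma+p)/2\}+O(\log w)$. Therefore, up to $O(\log w)$,
\[
\Sigma-\frac{4h}3\ \ge\ \min\Bigl\{\frac{3p-h}3,\frac{2h-3p}3\Bigr\}\ \ge\ \frac\alpha9(3p-h).
\]
In both cases, dividing by $4$ proves the lemma.
\end{proof}

We amplify this in two ways, each time using repeated extraction as in~\cite{wz}. The first way captures most of the information in a string of low complexity.

\begin{lemma}\label{l:low}
For every $\zeta>0$ there are $\beta>0$ and a constant-seed family with output length at most $\zeta w$ such that, if $h=C(u\mid v)\le\beta w$, then
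\[
\E\,C(u\mid f_y(u),v)\le h/16+O(\log w).
\]
\end{lemma}

\begin{proof}
Compose $j$ applications of Lemma~\ref{l:step} with independent seeds, and let $\beta=3^{-j}$. The output has length at most $2\cdot3^{-j}w$. Each intermediate string has complexity at most $\beta w+O(\log w)$, so the minimum in Lemma~\ref{l:step} is always attained by its first term. The expected complexity of the output is therefore at least $\mu h-O(\log w)$, where $\mu=(1/3+\eta)^j$. Equivalently, adding the output to the condition leaves $u$ with expected complexity at most $(1-\mu)h+O(\log w)$.

Concatenate $\lceil3/\mu\rceil$ such outputs with independent seeds. Apply the last estimate to each of them, with the earlier outputs in the condition. The expected complexity that remains is at most $e^{-3}h+O(\log w)$, and $e^{-3}<1/16$. The total length is at most $8(1+3\eta)^{-j}w$, which is at most $\zeta w$ for a large constant $j$.
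\end{proof}

The second way produces an almost incompressible string. Condensers of this kind were first built by Raz~\cite{raz}. We give a direct proof of the form that we need.

\begin{lemma}\label{l:boost}
For every $\delta\in(0,1)$ there is a constant-seed family with output length $m=\Theta(w)$, $m\le\delta w$, such that $C(u\mid v)\ge\delta w$ implies $\E\,C(f_y(u)\mid v)\ge(1-\delta)m$.
\end{lemma}

\begin{proof}
Call $\tau$ \emph{attainable} if for every $\rho>\delta/2$ there is a constant-seed family with output length $m=\Theta(w)$ such that $C(u\mid v)\ge\rho w$ implies $\E\,C(f_y(u)\mid v)\ge(\tau-o(1))m$. Here $m/w$ can be made as small as we like: cut the output into a constant number of equal blocks, dropping $O(1)$ bits, and select one block at random. The identity map shows that $\delta/2$ is attainable. It suffices to prove that the supremum $\tau^*$ of the attainable numbers is $1$.

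Let $\tau>0$ be attainable, let $\rho>\rho'>\delta/2$, let $\xi>0$ be small, and let $N=\lceil\xi^{-3}\rceil$. Take a family for $\tau$ and $\rho'$ with $Nm\le(\rho-\rho')w/2$. For $u$ with $C(u\mid v)\ge\rho w$, let $z_1,\dots,z_N$ be its outputs on independent seeds. We always have $C(u\mid z_1,\dots,z_{i-1},v)\ge\rho'w$. Hence the variable
\[
r_i=C(z_i\mid z_1,\dots,z_{i-1},v)/m\ \in\ [0,2]
\]
has expectation at least $\tau-o(1)$, whatever the earlier seeds are. The differences between the $r_i$ and these conditional expectations are uncorrelated and have variance at most $1$. By Chebyshev's inequality, with probability at least $1-\xi$ the string $z=z_1\dots z_N$ satisfies $C(z\mid v)\ge(\tau-3\xi)|z|$.

Now apply Lemma~\ref{l:step} to $z$. The function $\phi(r)=r+3\eta\min\{r,1-r\}$ is increasing, so $(1-\xi)\phi(\tau-3\xi)$ is attainable. Letting $\tau\to\tau^*$ and $\xi\to0$, we get $\tau^*\ge\phi(\tau^*)$. As $0<\tau^*\le1$, this forces $\tau^*=1$.
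\end{proof}

\subsection{Three operations on segments}

We use the small-bias generator of Alon, Goldreich, H\aa stad and Peralta~\cite{aghp}. It is a polynomial-time map $G\colon\zo^m\to\zo^N$ with bias at most $\lambda=N2^{-\lfloor m/2\rfloor}$. By the expander mixing lemma, all $A,A'\subseteq\zo^N$ satisfy
\begin{equation}\label{e:mix}
\bigl|\{(a,z):a\in A,\ a\oplus G(z)\in A'\}\bigr|\le2^m\Bigl(|A||A'|2^{-N}+\lambda\sqrt{|A||A'|}\Bigr).
\end{equation}

The first operation below sorts a segment with an error proportional to its length. The other two have errors proportional to the amount of information, or of redundancy, in the segment.

\begin{lemma}\label{l:ops}
\begin{enumerate}
\item[(a)] For every $\delta>0$ there is a constant-seed family of permutations $\pi_y$ such that for all $t\le w$,
\[
\E\,C(\pi_y(u)_{\le t}\mid v)\ge\min\{t,C(u\mid v)\}-\delta w.
\]
\end{enumerate}
For every integer $Q\ge2$ there are $\beta\in(0,1)$ and two constant-seed families of permutations, which take an additional parameter $b$ with $b\le w\le Qb$, such that:
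\begin{enumerate}
\item[(b)] for the first family, if $h=C(u\mid v)\le\beta b$, then
\[
\E\,C(u\mid\pi_y(u)_{\le b},v)\le h/8+O(\log w);
\]
\item[(c)] for the second family, if $\Delta=w-C(u\mid v)\le\beta b$, then
\[
\E\,[\,w-b-C(\pi_y(u)_{\le w-b}\mid v)\,]\le\Delta/8+O(\log w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the family $f$ of Lemma~\ref{l:boost} for $\delta_1=\delta/8$. Cut $u$ into blocks $u_1,u_2,\dots$ of length $m$ and a shorter remainder. Let $u_{>i}$ be the part of $u$ after $u_i$, padded with zeros to length $w$. Replace each block $u_i$ by $u_i'=u_i\oplus f_{y_i}(u_{>i})$, with independent seeds. There are $O(1)$ blocks, and the map can be inverted from right to left.

Let $t'=\min\{t,C(u\mid v)\}$, and suppose that $im\le t'-2\delta_1w$. The strings $u_1',\dots,u_{i-1}',u_i$ have total length $im$, and together with $u_{>i}$ they determine $u$. So $u_{>i}$ has complexity at least $\delta_1w$ given these strings and $v$. This condition does not depend on $y_i$. Consequently
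\[
\E\,C(u_i'\mid u_1',\dots,u_{i-1}',v)\ge(1-\delta_1)m-O(\log w).
\]
Summing over these $i$ gives at least $(1-\delta_1)(t'-3\delta_1w)-O(\log w)\ge t'-\delta w$.

(b) Write $u=u_1\dots u_{16}u_*$ with $|u_i|=\lfloor b/16\rfloor$. Pad $u_*$ to length $Qb$. Take $f$ and $\beta$ from Lemma~\ref{l:low} for $\zeta=1/(32Q)$, and pad the output of $f$ to length $|u_i|$. Choose $i\in\{1,\dots,16\}$ at random and replace $u_i$ by $u_i\oplus f_y(u_*)$. This is a permutation.

Given the first $b$ bits of the result, we know all the blocks $u_j$ with $j\ne i$. We describe $u_i$ with $C(u_i\mid u_1,\dots,u_{i-1},v)$ bits, which is at most $h/16+O(\log w)$ on average over $i$. This reveals $f_y(u_*)$. We then describe $u_*$ given $f_y(u_*)$, $u_1,\dots,u_{16}$ and $v$. By Lemma~\ref{l:low}, this takes at most $h/16+O(\log w)$ bits on average over $y$.

(c) We may assume that $\beta\le1/20$. Write $u=az_1\dots z_8z_*$, where $|a|=N=w-b$ and $|z_i|=m=\lfloor b/8\rfloor$. Choose $i\in\{1,\dots,8\}$ at random and replace $a$ by $a'=a\oplus G(z_i)$. Put
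\[
\Delta_0=N-C(a\mid v),\qquad\Delta_i=m-C(z_i\mid a,v),\qquad\Delta'=N-C(a'\mid v).
\]
Each of these numbers is at least $-O(1)$, and $\Delta_0+\Delta_1+\dots+\Delta_8\le\Delta+O(\log w)$.

Let $A$ and $A'$ consist of the $N$-bit strings whose complexity given $v$ is at most that of $a$ and of $a'$, respectively. The pair $(a,z_i)$ belongs to the enumerable set in~\eqref{e:mix}, and its complexity given $v$ is $N+m-\Delta_0-\Delta_i\pm O(\log w)$. Hence
\[
-\Delta_0-\Delta_i\le\max\{-\Delta_0-\Delta',\ \log\lambda-(\Delta_0+\Delta')/2\}+O(\log w).
\]
If the second term were the larger one, we would have $\log(1/\lambda)\le\Delta+O(\log w)$. This is impossible, because $\log(1/\lambda)\ge b/16-O(\log w)$ and $\Delta\le b/20$. So $\Delta'\le\Delta_i+O(\log w)$, and we average over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sort}}

Fix an integer $r\ge\max\{7,4/\eps\}$ and let $Q=4^r$. Take $\beta$ from Lemma~\ref{l:ops} for this $Q$, and let $\delta=\beta/(128Q)$. Put $\tau=w^{\eps/2}$.

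We transform the string in $O(\log w)$ rounds, each of which applies a permutation chosen by $O(1)$ fresh random bits. Below, $u$ is the string before a round and $u'$ is the string after it. All these strings have complexity $k\pm O(\tau)$ given $v$.

\smallskip
\textbf{The potential.}
For an integer $s\ge0$, define
\[
\lft_u(s)=\max\{0,\ k-s-C(u_{\le k-s}\mid v)\},\qquad
\rgt_u(s)=C(u\mid u_{\le k+s},v),
\]
except that $\rgt_u(s)=0$ when $k+s\ge w$. The \emph{defect} $\df_u(s)$ is the sum of these two numbers. It vanishes for $s\ge w$. Up to $O(\log w)$, it has two evident properties. First, it does not increase with $s$. Second, it does not change when we apply our permutations to disjoint segments, as long as no segment crosses the cut after position $k-s$ or the cut after position $k+s$. Let
\[
\Phi_u(s)=\sum_{m\ge0}8^m\df_u(Q^ms).
\]
The \emph{scale} $s$ will always be a power of two with $s\ge\tau$. Only terms with $Q^m<w$ contribute, and their weights add up to $O(w^{3/(2r)})=O(w^{3\eps/8})$. So errors of $O(\log w)$ in the defects cause an error of $O(\tau)$ in $\Phi$.

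\smallskip
\textbf{An outer round at scale $s$.}
For each $b=Q^ms$ with $m\ge0$, consider the segments of positions $(k+b,k+Qb]$ and $(k-Qb,k-b]$, intersected with $(0,w]$. Apply Lemma~\ref{l:ops}(b) to the first and Lemma~\ref{l:ops}(c) to the second, with parameter $b$. Skip segments of length at most $b$. The same seeds are used for all $m$.

For any choice of seeds, the two properties of the defect give
\begin{equation}\label{e:always}
\Phi_{u'}(2s)\le\Phi_u(s)+O(\tau).
\end{equation}
We claim that if $\Phi_u(s)\le\beta s/2$, then for each $b=Q^ms$,
\begin{equation}\label{e:cell}
\E\,\df_{u'}(2b)\le\df_u(Qb)+\df_u(b)/8+O(\log w).
\end{equation}
We treat the two sides separately. A side whose segment was skipped contributes $0$ to $\df_{u'}(2b)$. Otherwise let $\sigma$ be the old content of the segment, and let $x$ be the part of $u$ before it. Note that $x$ does not depend on the seeds of this round, and that $\df_u(b)\le\beta b/2$.

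On the right, $C(\sigma\mid x,v)\le\rgt_u(b)+O(\log w)\le\beta b$. From $u'_{\le k+2b}$ we can compute $x$ and $\pi_y(\sigma)_{\le b}$. By Lemma~\ref{l:ops}(b), describing $\sigma$ then takes at most $\rgt_u(b)/8+O(\log w)$ bits on average. Another $\rgt_u(Qb)$ bits give $u$, and hence $u'$.

On the left, $|\sigma|-C(\sigma\mid x,v)\le\lft_u(b)+O(\log w)\le\beta b$. The prefix $u'_{\le k-2b}$ and the pair $(x,\pi_y(\sigma)_{\le|\sigma|-b})$ can be computed from each other. The complexity of $x$ given $v$ falls short of its length by at most $\lft_u(Qb)$. By Lemma~\ref{l:ops}(c), the complexity of the second component given $x$ and $v$ falls short of its length by at most $\lft_u(b)/8+O(\log w)$ on average. This proves~\eqref{e:cell}.

Multiplying~\eqref{e:cell} by $8^m$ and summing, we obtain
\begin{equation}\label{e:outer}
\E\,\Phi_{u'}(2s)\le\Phi_u(s)/4+O(\tau)\qquad\text{whenever }\Phi_u(s)\le\beta s/2.
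\end{equation}

\smallskip
\textbf{A central round at scale $s$.}
Apply Lemma~\ref{l:ops}(a) to the segment $(k-s,k+s]\cap(0,w]$. Let $\sigma$ be its old content, let $x$ be the part of $u$ before it, and let $t=k-|x|$. Then
\[
C(\sigma\mid x,v)\ge C(u\mid v)-\rgt_u(s)-|x|-O(\log w)\ge t-\rgt_u(s)-O(\tau).
\]
Since $C(x\mid v)\ge|x|-\lft_u(s)$ and $|\sigma|\le2s$, the lemma gives
\[
\E\,\lft_{u'}(0)\le\df_u(s)+2\delta s+O(\tau).
\]
By symmetry of information, $\rgt_{u'}(0)\le\lft_{u'}(0)+O(\tau)$. Moreover,
\[
\Phi_{u'}(s/Q)=\df_{u'}(s/Q)+8\Phi_{u'}(s)\le\df_{u'}(0)+8\Phi_u(s)+O(\tau).
\]
Together these estimates give
\begin{equation}\label{e:central}
\E\,\Phi_{u'}(s/Q)\le10\,\Phi_u(s)+4\delta s+O(\tau).
\end{equation}

\smallskip
\textbf{The schedule.}
A \emph{cycle} at scale $s$ consists of $r$ outer rounds, at scales $s,2s,\dots,2^{r-1}s$, followed by a central round at scale $2^rs$. The next cycle is at scale $s'=2^rs/Q=2^{-r}s$. We start at the power of two in $[w,2w)$, and we perform cycles as long as $s'\ge\tau\log w$. There are at most $(\log w)/r$ cycles.

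Call a string \emph{good at scale $s$} if its potential at scale $s$ is at most $\beta s/4$. The initial string is good, since its potential is $0$. Suppose that a cycle starts with a good string. By~\eqref{e:always}, the hypothesis of~\eqref{e:outer} holds in all $r$ outer rounds. By~\eqref{e:outer} and~\eqref{e:central}, the expected potential at the end of the cycle is at most
\[
10\cdot4^{-r}\,\frac{\beta s}4+4\delta\,2^rs+O(\tau)\ \le\ \frac{\beta s'}{32}+\frac{\beta s'}{32}+O(\tau)\ \le\ \frac{\beta s'}8.
\]
By Markov's inequality, the new string is good at scale $s'$ with probability at least $1/2$.

Thus, with probability at least $w^{-1/r}\ge w^{-\eps}$, the final string $u'$ is good at the final scale $s<2^r\tau\log w$. In that case the original string can be described, given $u'_{\le k}$ and $v$, by
\[
s+\rgt_{u'}(s)+O(\log w)\le w^\eps
\]
bits. \qed

\section{The upper bound}\label{s:ub}

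In this section we prove Theorem~\ref{t:expander}. Recall that $\Ext(x,y)$ is an \emph{extractor} for min-entropy $k$ with error $\xi$ if its output is within statistical distance $\xi$ of uniform whenever $x$ has min-entropy at least $k$ and $y$ is uniform and independent of $x$. We use the following constructions, all computable in polynomial time.

\begin{theorem}\label{t:tools}
\begin{enumerate}
\item[(a)] (Guruswami, Umans, Vadhan~\cite{guv}.) For each constant $\theta>0$ and all $n,k\ge1$ and $\xi\in(0,1)$, there is a function $\Gamma\colon\zo^n\times\zo^d\to\zo^{O(k+d)}$ with $2^d=O((nk/\xi)^{1+\theta})$ such that
\[
\E_y|\Gamma(B,y)|\ge(1-\xi)|B|\quad\text{whenever }|B|\le2^k.
\]
\item[(b)] For $k\le n$ and constant error, there are extractors on $\zo^n$ for min-entropy $k$ with seed length $O(\log n)$ and output length $\lfloor k/2\rfloor$~\cite{guv}, and with seed length $O(\log^3n)$ and output length $k$~\cite{rrv}.
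\item[(c)] (Ta-Shma, Umans, Zuckerman~\cite{tuz}.) For $k\le n$ there is an explicit $(2^k,2^k)$-expander with left side $\zo^n$, right side $\zo^{k+1}$ and left degree $\poly(n)$.
\end{enumerate}
\end{theorem}

We call the function in (a) a \emph{hash} with capacity $2^k$ and loss $\xi$, and we take $\theta=1$ unless stated otherwise. Its seed may be lengthened by bits that it ignores. Part (c) comes from the disperser of~\cite{tuz} with error $1/2$, whose output has at least $k-O(\log n)$ bits. One truncates the output, or extends it in all possible ways, to length $k+1$.

\subsection{Removing a small overhead}

The next lemma combines the extractor of Goldreich and Wigderson~\cite{gw} with Theorem~\ref{t:tools}(c). It lets us work with right nodes that are slightly too long.

\begin{lemma}\label{l:gap}
There is a constant $c_0\ge1$ such that for all $k$ and all $\Delta\ge\log(k+2)$ there is an explicit $(2^k,2^k)$-expander with left side $\zo^{k+\Delta}$, right side $\zo^{k+2}$ and left degree $O(\Delta^{c_0})$.
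\end{lemma}

\begin{proof}
If $k\le24\Delta$, use Theorem~\ref{t:tools}(c). Otherwise write a left node as $az$, where $|z|=25\Delta$ and $|a|=N=k-24\Delta$. Let $\Ext$ extract $10\Delta$ bits from $z$, for min-entropy $20\Delta$, with error $1/16$ and seed length $O(\log\Delta)$. Let $G\colon\zo^{10\Delta}\to\zo^N$ be the small-bias generator. Its bias is at most $\lambda=2^{-4\Delta}$. Join $az$ to all strings $a'z'z''$ such that
\begin{itemize}
\item $a'=a\oplus G(\Ext(z,y))$ for some seed $y$;
\item $z'$ is a neighbor of $z$ in the graph of Theorem~\ref{t:tools}(c) for sets of size $2^{24\Delta-1}$;
\item $z''\in\zo^2$.
\end{itemize}
These strings have length $k+2$, and there are $\poly(\Delta)$ of them.

Let $az$ be uniform in a set $S$ of size $2^k$, and let $y$ be uniform. With probability at least $15/16$, the string $a$ has at least $2^{24\Delta-4}\ge2^{20\Delta}$ continuations in $S$. So $(a,\Ext(z,y))$ is within distance $1/8$ of $(a,s)$, where $s$ is uniform and independent of $a$. No value of $a$ has probability above $2^{\Delta-N}$. By Parseval's identity, $a\oplus G(s)$ is within distance $\lambda2^{\Delta/2}\le1/8$ of uniform. Hence $a'$ is within distance $1/4$ of uniform, and at least half of all values of $a'$ have probability at least $2^{-N-1}$.

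Since $a'$, $z$ and $y$ determine $a$, each such value occurs together with at least $2^{k-N-1}=2^{24\Delta-1}$ different strings $z$. It therefore occurs with at least that many strings $z'$. So $S$ has at least $2^{N-1}\cdot2^{24\Delta-1}\cdot4=2^k$ neighbors.
\end{proof}

\subsection{Hashing a prefix together with a window}

From now on $n$ is large and $\ell=4\lceil\log^4n\rceil$.

\begin{definition}
A set $T$ of pairs $(a,z)$ is \emph{$k$-regular} if $2^{k-2\ell}\le|T|\le2^k$ and all the strings $a$ that occur in $T$ have the same number of partners $z$, this number being at least $2^{\ell/2}$.
\end{definition}

The point of the next lemma is that the seed length depends only on the length of $z$.

\begin{lemma}\label{l:window}
For every $\eps\in(0,1)$ there is a constant $c\ge1$ such that the following holds for every $\kappa>0$ and all sufficiently large $n$. Given $k\le n$, $t\le2n$ and $n^\kappa\le w\le n$, there are functions
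\[
F_y\colon\zo^t\times\zo^w\to\zo^{k+O(w^\eps)},\qquad|y|\le c\log w,
\]
computable in time $\poly(n)$, such that $\E_y|F_y(T)|=\Omega(w^{-\eps})\,|T|$ for every $k$-regular set $T$.
\end{lemma}

\begin{proof}
Let $m=\max\{0,k-w-2\ell\}$, and let $A$ be the set of first components of $T$. Then $2^m\le|A|\le2^k$. In particular, we may assume that $m\le t$. The seed $y$ has three independent parts $y_1,y_2,y_3$.

\smallskip
\emph{Hashing $a$ with a long seed.}
For $s=(s_1,s_2)$, let $e=\Ext(a,s_1)$ and $e'=\Gamma(a,s_2)$. Here $\Ext$ extracts $m$ bits from min-entropy $m$ with error $0.01$, and $\Gamma$ is a hash with capacity $2^{k-m+|s_1|+1}$ and loss $0.01$. We have $|s|=O(\log^3n)\le\ell/4$ and $|e'|=O(w)$.

Let $a\in A$ and $s$ be uniform and independent. Call a value of $e$ \emph{heavy} if its probability exceeds $2^{1-m}$. The heavy values have total probability at most $0.02$. For any fixed $s_1$, a value that is not heavy comes from at most $2^{k-m+|s_1|+1}$ strings $a\in A$. So the expected number of different pairs $(e,e')$ obtained from $A$ is at least $0.98\cdot0.99\,|A|$. For each $s$, let $A_s\subseteq A$ consist of the first preimage of each such pair. Then $\Pr[a\in A_s]\ge0.97$.

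\smallskip
\emph{Taking the long seed from $z$.}
Now let $(a,z)$ be uniform in $T$. Then $a$ is uniform in $A$, and $z$ has min-entropy at least $\ell/2$ given $a$. We obtain $s$ from $z$ by an extractor with error $0.01$ and a seed $y_1$ of length $O(\log w)$. The pair $(a,s)$ is within distance $0.01$ of the pair considered above. Let $u$ be $e'z$, padded to a fixed length $W=O(w)$ with $W\ge k-m$.

Let $v$ be a description of $T$ and of all the parameters. Call $(a,z)$ \emph{typical} for $y_1$ if
\[
a\in A_s,\qquad C(e\mid v)\ge m-7,\qquad C(a,z\mid v)\ge\log|T|-7.
\]
Since $e$ is within distance $0.02$ of uniform, counting short programs shows that this happens with probability at least $1/2$. For fixed $y_1$, the map $(a,z)\mapsto(e,u)$ is injective on typical pairs: $z$ determines $s$, and then $(e,e')$ determines $a\in A_s$. The map and its inverse are computable from $v$ and $y_1$. So for a typical pair,
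\[
C(u\mid e,v)=C(a,z\mid v)-C(e\mid v)\pm O(\log n)=k-m\pm O(\ell).
\]
For large $n$, the error term is at most $W^{\eps/2}$.

\smallskip
\emph{Sorting.}
Apply Theorem~\ref{t:sort} to $u$, with $k-m$ in place of $k$, condition $(e,v)$ and seed $y_2$. Let $u^*=\pi_{y_2}(u)_{\le k-m}$. For fixed $y_1$ and $y_2$, let $T'$ be the set of typical pairs with $C(u\mid u^*,e,v)\le W^\eps$. Then $\E|T'|\ge W^{-\eps}|T|/2$. The pairs in $T'$ with a given value of $(e,u^*)$ have different strings $u$, and there are fewer than $2^{W^\eps+1}$ of them. Let $\Gamma'$ be a hash on $\zo^W$ with this capacity and loss $1/2$, and define
\[
F_y(a,z)=\bigl(e,\ u^*,\ \Gamma'(u,y_3)\bigr).
\]
Then $\E_{y_3}|F_y(T')|\ge|T'|/2$, which gives the required bound. The output has length $k+O(w^\eps)$. Each of $y_1,y_2,y_3$ has length $O(\log w)$, with a constant that depends only on $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:expander}}

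Let $\eps=1/(2c_0+8)$, with $c_0$ from Lemma~\ref{l:gap}, and take $c$ from Lemma~\ref{l:window}. We may assume that $n$ is large. Put
\[
g=\lfloor n^{1/c}\rfloor,\qquad g_0=\lfloor g^{\eps/c}\rfloor.
\]
Pad the left nodes with zeros to a length $n'<2n$ that is divisible by $g$.

Let $F$ and $F'$ denote the functions of Lemma~\ref{l:window} for $w=g$ and $w=g_0$, respectively. Fix $\rho=\Theta(g^{-\eps})$, $\rho\le1/2$, such that for both families the expected size of the image of a $k$-regular set $T$ is at least $\rho|T|$.

Let $D=2^d$ be the least power of two with $D\ge ng^{3\eps}$. Let $\Gamma$ be a hash on $\zo^{n'}$ with capacity $2^{2\ell}$ and loss $\rho/4$. If $\theta$ is a small enough constant, we can give it seeds of length $d$. We pad shorter inputs of $\Gamma$ with zeros. Its output has $O(\ell)$ bits, and we pad the output to length $g_0$ when it is passed to $F'$. The seeds of $F$ have at most $c\log g\le d$ bits. So for $y\in\zo^d$ we can let $F_y$ use a prefix of $y$.

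\smallskip
\textbf{The graph.}
We first construct a $(2^k,2^k)$-expander with right nodes of length $k+\Delta$, where $\Delta=\Theta(g^\eps)$. If $k<2\ell$, join $x$ to the pairs $(y,\Gamma(x,y))$. Any $2^k$ left nodes then have at least $(1-\rho/4)D2^k\ge2^k$ neighbors.

Now let $k\ge2\ell$. For each multiple $t$ of $g$ with $0\le t<n'$, write $x=azb$ with $|a|=t$ and $|z|=g$. For all $y\in\zo^d$ and all seeds $y'$ of $F'$, join $x$ to
\[
\bigl(1,\ t,\ y,\ F_y(a,z),\ \Gamma(b,y)\bigr)\qquad\text{and}\qquad
\bigl(2,\ t,\ y,\ y',\ F'_{y'}(az,\Gamma(b,y))\bigr).
\]
Note that $F$ and $\Gamma$ share their seed in the nodes of the first kind. All these tuples can be encoded by strings of length $k+\Delta$. There are at most $g_0^c\le g^\eps$ seeds $y'$, so the left degree is $O((n/g)Dg^\eps)=O(n^2g^{4\eps-1})$.

\smallskip
\textbf{Expansion.}
Let $S$ be a set of $2^k$ left nodes. For $x\in S$, let $N_t(x)$ be the number of strings in $S$ that begin with $x_{\le t}$. Then $N_0(x)\ge2^{2\ell}$ and $N_{n'}(x)=1$. Let $t(x)$ be the largest multiple $t$ of $g$ with $N_t(x)\ge2^{2\ell}$, and let $j(x)=\lfloor\log N_{t(x)+g}(x)\rfloor<2\ell$.

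Fix the most frequent value $(t,j)$ of $(t(x),j(x))$. Let $T_0$ be the set of pairs $(a,z)$ that begin the strings with this value. Each such pair has at least $2^j$ and fewer than $2^{j+1}$ continuations in $S$, so
\begin{equation}\label{e:size}
\Omega\bigl(2^kg/(\ell n)\bigr)\le2^j|T_0|\le2^k.
\end{equation}
For each pair, fix a set $B_{az}$ of exactly $2^j$ continuations. There are two cases.

\smallskip
\emph{Case 1: $j<\ell$.}
At most $2^{k-2\ell}$ different strings $a$ occur in $T_0$. Those with fewer than $2^{\ell/2}$ partners account for at most $2^{k-3\ell/2}$ pairs. By~\eqref{e:size} this is $o(|T_0|)$, and we discard these pairs. For each remaining $a$, discard at most half of its partners so that their number becomes a power of two. There are at most $g$ possible powers, and we keep the one that accounts for the most pairs. The result is a set $T\subseteq T_0$ with $2^j|T|=\Omega(2^k/(\ell n))$. It is $k$-regular.

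For each $y$, choose $T_y\subseteq T$ of size $|F_y(T)|$ on which $F_y$ is injective. The number of neighbors of $S$ that begin with $(1,t,y)$ is at least
\[
\sum_{(a,z)\in T_y}|\Gamma(B_{az},y)|\ \ge\ 2^j|T_y|-\sum_{(a,z)\in T}\bigl(2^j-|\Gamma(B_{az},y)|\bigr).
\]
The average of the right side over $y$ is at least $(\rho-\rho/4)2^j|T|$. This uses only linearity of expectation, so the sharing of the seed does no harm. Summing over $y$, we find that $S$ has
\[
\Omega(D\rho\,2^j|T|)=\Omega(2^kg^{2\eps}/\ell)
\]
neighbors, which is at least $2^k$ for large $n$.

\smallskip
\emph{Case 2: $j\ge\ell$.}
For random $y$ and random $(a,z)\in T_0$, the probability that $|\Gamma(B_{az},y)|<2^{j-1}$ is at most $\rho/2\le1/4$. So for at least half of the seeds $y$, at least half of the pairs in $T_0$ have $2^{j-1}$ or more hash values. Fix such a $y$. For each such pair, keep exactly $2^{j-1}$ hash values, and form the corresponding pairs $(az,\Gamma(b,y))$. They make up a set of size at least $2^{j-2}|T_0|$, which is $k$-regular by~\eqref{e:size}. For some $y'$, its image under $F'_{y'}$ has at least $\rho2^{j-2}|T_0|$ elements. Summing over $y$, we find that $S$ has $\Omega(D\rho\,2^j|T_0|)$ neighbors of the second kind. By~\eqref{e:size}, this is again at least $2^k$.

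\smallskip
\textbf{The last step.}
Compose this graph with the graph of Lemma~\ref{l:gap}. The result is an explicit $(2^k,2^k)$-expander with right side $\zo^{k+2}$ and left degree
\[
O\bigl(n^2g^{4\eps-1}\Delta^{c_0}\bigr)=O\bigl(n^2g^{(4+c_0)\eps-1}\bigr)=O\bigl(n^2g^{-1/2}\bigr).
\]
This proves Theorem~\ref{t:expander} with $\gamma=1/(2c)$. By Section~\ref{s:matching}, Theorem~\ref{t:main} follows. \qed

\end{document}
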